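\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}
\newtheorem{procedure}{Procedure}
\renewcommand{\thecondition}{\Alph{condition}}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathsf P}
\newcommand{\ep}{\mathsf E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathscr F}
\newcommand{\hr}{\widehat\rho}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\htt}{\widehat\theta}
\newcommand{\dto}{\overset{\mathcal D}\to}
\newcommand{\Cc}{\mathcal C}

\begin{document}

\begin{center}
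{\LARGE\bf The Exact Trade-off between Efficiency and Randomness\\[4pt] in Response-Adaptive Designs for Multiple Treatments}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhang (2026) constructed multi-treatment designs that attain the Cram\'er--Rao bound for the allocation variance and whose entropy per patient tends to its largest possible value. We determine how much randomness such efficiency costs. The cost is the relative entropy $D_n$ of an $n$-patient trial with respect to independent randomization with the true target proportions. Zhang's result says that $D_n=o(n)$, and we show that his main design has $D_n\ge cn^{1/3}$. For every $\ell_n\to\infty$ we construct an efficient design with $D_n=o(\ell_n\log n)$. This cannot be improved: every design has $D_n/\log n\to\infty$ at almost every parameter at which it is efficient. Both facts belong to an exact description of the trade-off for exponential families and smooth targets. For each asymptotic allocation covariance matrix we find the least possible limit of $D_n/\log n$. For each unbounded order of the distance between the allocation and its estimated target, up to $\sqrt n$, we find the least possible $D_n$ with the sharp constant. The lower bounds hold for arbitrary allocation rules, and one family of biased coin designs attains all of them.
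\end{abstract}

\section{Introduction}

A response-adaptive design steers the numbers $N_n=(N_{n,1},\ldots,N_{n,K})'$ of patients on $K$ treatments towards $nv$, where the target $v=\rho(\Theta)$ depends on an unknown parameter. Strong steering makes the allocation precise, and weak steering keeps it unpredictable. This paper finds the exact rate of exchange between the two.

{\em 1.1. Variability and efficiency.} Variability of $N_n$ reduces power \citep{HR03}. \citet{HRZ06} found a Cram\'er--Rao lower bound $\Sigma$ for the asymptotic covariance of $N_n/\sqrt n$, and a design attaining it is called {\em efficient}. The doubly adaptive biased coin design (DBCD) of \citet{HZ04} approaches this bound as its tuning parameter grows. The two-treatment design of \citet{HZH09} attains it. Extensions are given by \citet{AHZ25}, \citet{YDK26} and \citet{BFZ26}.

{\em 1.2. Randomness.} The predictability of assignments has been studied since \citet{BH57} and \citet{Efron71}, and \citet{Klotz78} used entropy to control it. \citet{Zhang26} showed that the asymptotic entropy per patient is at most $H(v)=-\sum_kv_k\log v_k$ and that the asymptotic selection bias is at least $\max_kv_k$. His main results (Theorems 3.1, 5.1 and 6.3 there) give designs, EDBCD and EDBCD2, that are efficient and attain both values. This first-order criterion is met by any design whose allocation probabilities converge to $v$, however slowly. It does not say how much randomness is lost, or how much must be lost.

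{\em 1.3. The trade-off.} For balanced allocation, \citet{Smith84} analysed imbalance and selection bias within a family of biased coins. \citet{Zhang19} obtained covariate-adaptive designs that are efficient and have asymptotically minimal selection bias. For a known target, \citet{MR26} derive an exponential-weights sampler from an entropy-regularized criterion and obtain an Ornstein--Uhlenbeck limit under weak feedback. The Gaussian control problem behind our constant, that of maintaining a stationary covariance with least energy, is studied by \citet{CGP16}. We know of no earlier sharp bound on the loss of randomness that covers all response-adaptive designs.

{\em 1.4. Objectives and organization.} We measure the loss of randomness by the relative entropy $D_n$ defined in \eqref{loss}. For a consistent design, the entropy is first-order optimal exactly when $D_n=o(n)$. Our contributions are as follows.
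\begin{description}
\item[\rm (a)] For any $\ell_n\to\infty$ we give an efficient design whose loss is $o(\ell_n\log n)$. The almost sure version of this result needs only the assumptions of \citet{Zhang26}, with $2+\epsilon$ moments reduced to two. In comparison, EDBCD loses at least $cn^{1/3}$.
\item[\rm (b)] We prove that no design is efficient with loss $O(\log n)$, except on a null set of parameters. More precisely, asymptotic covariance $\Lambda$ costs at least $\Cc_1(\Lambda-\Sigma)\log n$, where $\Cc_1$ is explicit and $\Cc_1(0)=\infty$.
\item[\rm (c)] We prove that following the estimated target with error covariance $s_n\Psi$, where $1\ll s_n\ll n$, costs at least $\Cc_0(\Psi)\sum_{m\le n}1/s_m$. A bounded error costs a positive multiple of $n$.
\item[\rm (d)] We show that the constants $\Cc_1$ and $\Cc_0$ are attained whenever they are finite, for any number of treatments and at all parameter values simultaneously.
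\end{description}
Section \ref{sec2} contains the assumptions. The design and (a) are in Section \ref{sec3}, the lower bounds in Section \ref{sec4}, and (d) in Section \ref{sec5}. The longer proofs are in the Appendix.

\section{General assumptions}\label{sec2}

Vectors are columns, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_r$ is the $L^r$ norm. Let $X_m=(X_{m,1},\ldots,X_{m,K})'$ indicate the treatment of patient $m$, and put $N_n=\sum_{m\le n}X_m$. The responses $\xi_{m,k}\in\mathbb R^d$ are independent and, for each $k$, identically distributed with mean $\theta_k$. Only the response to the assigned treatment is observed. Let $\F_m$ be generated by the assignments and observed responses of the first $m$ patients.

A {\em design} is any sequence of probability vectors $p_m=\ep[X_{m+1}|\F_m]$, $m\ge0$, that are measurable functions of the observed data. These functions depend neither on $\Theta=(\theta_1,\ldots,\theta_K)$ nor on the final sample size. The parameter and its estimators $\hT_m$ take values in an open set $\mathcal O$. We write $v=\rho(\Theta)$ and $\hr_m=\rho(\hT_m)$.

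\begin{condition}\label{A}
The target $\rho$ is a continuous map from $\mathcal O$ to the probability vectors with positive entries, and it is differentiable at $\Theta$.
\end{condition}

\begin{condition}\label{B}
For each $k$, $\ep|\xi_{1,k}|^2<\infty$, and almost surely on $\{N_{m,k}\to\infty\}$,
$$\htt_{m,k}=N_{m,k}^{-1}\sum_{j\le m}X_{j,k}\xi_{j,k}+o(N_{m,k}^{-1/2}).$$
\end{condition}

These two conditions suffice in Section \ref{sec3}. Lower bounds require a statistical model.

\begin{condition}\label{C}
For each $k$, $\xi_{1,k}$ has density $\exp\{\beta_k'x-\phi_k(\beta_k)\}$ in a minimal exponential family with open natural parameter space. The set $\mathcal O$ is the range of the mean parameter $\Theta$, and for a fixed $\Theta_0\in\mathcal O$,
$$\htt_{m,k}=\frac{\sum_{j\le m}X_{j,k}\xi_{j,k}+\theta_{0,k}}{N_{m,k}+1}.$$
\end{condition}

\begin{condition}\label{D}
Condition \ref{A} holds, and $\rho$ is twice continuously differentiable on $\mathcal O$.
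\end{condition}

Condition \ref{C} covers binary, Poisson, exponential and normal responses, and it implies Condition \ref{B}. Under it, $\mathcal O$ is a product of interiors of convex supports, so $\hT_m\in\mathcal O$.

Let $V_k$ be the covariance matrix of $\xi_{1,k}$ and let $J_k=\partial\rho/\partial\theta_k'$. Define
$$\Sigma=\sum_{k}v_k^{-1}J_kV_kJ_k',\qquad \Omega=\operatorname{diag}(v)-vv',\qquad \Gamma=\Omega+\Sigma,\qquad \tau=\sum_k\Sigma_{kk}/v_k .$$
Under Condition \ref{C}, $\Sigma$ is the bound of \citet{HRZ06}. We regard these matrices as operators on $\mathcal T=\{x\in\mathbb R^K:\sum_kx_k=0\}$. Inverses, traces and positive definiteness always refer to $\mathcal T$. There $\Omega>0$ and $x'\Omega^{-1}x=\sum_kx_k^2/v_k$, so $\tau=\tr(\Omega^{-1}\Sigma)$. The {\em tracking error} is $Z_m=N_m-m\hr_m\in\mathcal T$. We also use the martingales
$$M_n=\sum_{m\le n}(X_m-p_{m-1}),\qquad Q_{n,k}=\sum_{m\le n}X_{m,k}(\xi_{m,k}-\theta_k),\qquad W_n=\sum_kv_k^{-1}J_kQ_{n,k}.$$

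With $\KL(p\|q)=\sum_kp_k\log(p_k/q_k)$, the {\em loss of randomness} and its mean are
\begin{equation}\label{loss}
L_n=\sum_{m=0}^{n-1}\KL(p_m\|v),\qquad D_n=\ep L_n .
\end{equation}
By the chain rule, $D_n$ is the relative entropy of the observed trial with respect to a trial in which patients are randomized independently with probabilities $v$.

The measures used by \citet{Zhang26} are $Ent_n=n^{-1}\sum_{m<n}\ep H(p_m)$ and $SB_n=n^{-1}\sum_{m<n}\ep\max_kp_{m,k}$. Put $\bar v_n=\ep N_n/n$. A direct calculation and Pinsker's inequality give
\begin{equation}\label{ent}
D_n=n\{H(\bar v_n)-Ent_n\}+n\KL(\bar v_n\|v),\qquad |SB_n-\max_kv_k|\le\sqrt{D_n/(2n)}.
\end{equation}
Suppose $\ep N_n-nv=O(\sqrt n)$. Then, up to a bounded term, $D_n$ is the total entropy lost relative to the most random design with the same expected allocation.

\begin{definition}
A {\em scale} is a sequence $1\le s_1\le s_2\le\cdots\to\infty$ such that either $s_m=m$, in which case we put $\kappa=1$, or $s_{m+1}-s_m\to0$, in which case we put $\kappa=0$. We write $S_n=\sum_{m\le n}1/s_m$.
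\end{definition}
Thus $S_n\sim\log n$ if $\kappa=1$. If $\kappa=0$, then $s_n=o(n)$ and $\log n=o(S_n)$.

\section{An efficient design with vanishing feedback}\label{sec3}

Fix a scale and a continuous function $A(\cdot)$ from $\mathcal O$ to the linear operators on $\mathcal T$, called the {\em gain}. Write $A_m=A(\hT_m)$ and $\underline\rho_m=\min_k\hr_{m,k}$.

\begin{procedure}\label{P}\rm Biased coin design with vanishing feedback.
\begin{enumerate}
\item If $m=0$ or $\underline\rho_m<1/(K\sqrt m)$, take $p_m=(1/K,\ldots,1/K)'$.
\item Otherwise take
$$p_m=\hr_m-\chi_m\frac{A_mZ_m}{s_m},\qquad \chi_m=\min\Big\{1,\frac{\underline\rho_m\,s_m^{3/4}}{2|A_mZ_m|}\Big\}.$$
\end{enumerate}
\end{procedure}
In Step 2 we have $|p_m-\hr_m|\le\underline\rho_ms_m^{-1/4}/2$. Hence $p_m$ is a probability vector, and $p_{m,k}\ge1/(2K\sqrt m)$ for all $m\ge1$.

\begin{theorem}\label{T1}
Assume Conditions \ref{A} and \ref{B}. Use Procedure \ref{P} with $A\equiv I$ and a scale with $\kappa=0$. Put $\gamma_n=\max_{m\le n}m/s_m$. Then:
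\begin{description}
\item[\rm (i)] $p_n\to v$, $N_n/n\to v$ and $\hT_n\to\Theta$ a.s. In particular $Ent_n\to H(v)$ and $SB_n\to\max_kv_k$.
\item[\rm (ii)] $\max_{m\le n}|Z_m|=o_P(\sqrt n)$, and $n^{-1/2}(N_{[nt]}-ntv)$, $0\le t\le1$, converges weakly to a Brownian motion with covariance $\Sigma$. Also $\sqrt n(\hT_n-\Theta)\dto N(0,\operatorname{diag}(V_1/v_1,\ldots,V_K/v_K))$.
\item[\rm (iii)] $L_n=O(\gamma_n^2\log n)$ a.s.
\end{description}
\end{theorem}

Given $\ell_n\to\infty$, choose $1=g_1\le g_2\le\cdots\to\infty$ with $g_n\le n$ and $g_n^2=o(\ell_n)$. Then
\begin{equation}\label{slow}
s_m=\sum_{j\le m}1/g_j
\end{equation}
is a scale with $\kappa=0$ and $\gamma_n\le g_n$. The resulting design is efficient and has $L_n=o(\ell_n\log n)$ a.s.

The principle that a feedback coefficient $m/s_m\to\infty$ produces efficiency underlies the general framework of \citet{Zhang26}. What is new in Theorem \ref{T1} is (iii) and the weaker moment assumption.

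\section{Degree of randomness of an arbitrary design}\label{sec4}

{\em \ref{sec4}.1. Lower bounds.} For $\Psi\ge0$ and $\kappa\in\{0,1\}$ define
\begin{equation}\label{Cdef}
\Cc_\kappa(\Psi)=\frac{\kappa\tau}2+\frac12\sup_{B=B'}\big\{\tr[B(\Gamma-\kappa\Psi)]-\tr(B\Omega B\Psi)\big\}.
\end{equation}
If $\Psi x=0$ for some nonzero $x\in\mathcal T$, then taking $B=txx'$ with $t\to\infty$ shows that $\Cc_\kappa(\Psi)=\infty$. If $\Psi>0$, the expression in braces is a strictly concave quadratic in $B$. Its maximizer is the unique symmetric solution of
\begin{equation}\label{lyap}
\Omega B\Psi+\Psi B\Omega=\Gamma-\kappa\Psi .
\end{equation}
For this $B$,
\begin{equation}\label{Cval}
\Cc_\kappa(\Psi)=\frac{\kappa\tau}2+\frac12\tr(B\Omega B\Psi)=\frac{\kappa\tau}2+\frac14\sum_{i,j=1}^{K-1}\frac{g_{ij}^2}{\psi_i+\psi_j}.
\end{equation}
Here the $\psi_i$ are the eigenvalues of $\Omega^{-1/2}\Psi\Omega^{-1/2}$, and $(g_{ij})$ is the matrix of $\Omega^{-1/2}(\Gamma-\kappa\Psi)\Omega^{-1/2}$ in a corresponding orthonormal eigenbasis.

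\begin{theorem}\label{T2}
Assume Condition \ref{C}, and let $\rho$ be a continuous target. For every design there is a Lebesgue null set $\mathcal N\subset\mathcal O$ with the following property. Suppose that $\Theta\notin\mathcal N$, that Condition \ref{A} holds at $\Theta$, and that $\sqrt n(N_n/n-v)$ converges in distribution to a law with finite second-moment matrix $\Lambda$. Then $\Lambda\ge\Sigma$ and
$$\liminf_{n\to\infty}\frac{D_n}{\log n}\ge\Cc_1(\Lambda-\Sigma).$$
If $\Lambda=\Sigma$, then $L_n/\log n\to\infty$ in probability.
\end{theorem}

Neither a normal limit, nor convergence of moments, nor any regularity of the design is assumed. The null set is needed, because the design $p_m\equiv\rho(\Theta^*)$ has no loss at $\Theta^*$. The term $\frac\tau2\log n$ is the cost of learning the target, analogous to the coding bound of \citet{Ris86}. The other term is the cost of balancing.

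The next theorem distinguishes among efficient designs. It has no exceptional set.

\begin{theorem}\label{T3}
Assume Conditions \ref{C} and \ref{D}, and take a scale with $\kappa=0$. Suppose that, for some design and some $\Theta$, $N_n/n\to v$ in probability and $Z_n/\sqrt{s_n}$ converges in distribution to a law with finite second-moment matrix $\Psi$. Then
$$\liminf_{n\to\infty}D_n/S_n\ge\Cc_0(\Psi).$$
\end{theorem}

{\em \ref{sec4}.2. Consequences for existing designs.}

\begin{corollary}\label{bounded}
Assume Conditions \ref{C} and \ref{D}. If $N_n/n\to v$ in probability and $Z_n=O_P(1)$, then $\liminf D_n/n>0$ and $\limsup Ent_n<H(v)$.
\end{corollary}

The two designs of \citet{Zhang26} have $p_m=g(N_m/m,\hr_m)$. For EDBCD, $g_k(x,y)$ is proportional to $y_k\varpi(y_k/x_k)$, where $\gamma>0$, $\varpi(t)=t^\gamma$ for $t\le1$ and $\varpi(t)=1+\sqrt{t^{2\gamma}-1}$ for $t\ge1$. For EDBCD2, with $0<\alpha<1$,
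$$g(x,y)=y-(x-y)\min_j\frac{y_j\wedge(1-y_j)}{|x_j-y_j|^\alpha}.$$

\begin{corollary}\label{edbcd}
Assume Conditions \ref{C} and \ref{D}. For each $\Theta$ there is $c>0$ such that, with probability tending to one, $L_n\ge cn^{1/3}$ for EDBCD and $L_n\ge cn^{\alpha/(2-\alpha)}$ for EDBCD2.
\end{corollary}

{\em \ref{sec4}.3. Proofs.} Fix a smooth $h:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Let $\mathscr G$ be the countable family of functions
$$f_{B,R}(x)=\tfrac12x'Bx\,h(|x|/R),\qquad x\in\mathcal T,$$
where $R\in\mathbb N$ and $B$ is symmetric with rational entries in a fixed orthonormal basis of $\mathcal T$. Put
$$\mathcal Lf(x)=\tfrac12\big\{\tr(\Gamma\nabla^2f(x))-\kappa x'\nabla f(x)-\nabla f(x)'\Omega\nabla f(x)\big\}.$$
Let $w_m=W_m/\sqrt m$. Let $z_m=Z_m/\sqrt{s_m}$ if $\kappa=0$, and $z_m=(N_m-mv-W_m)/\sqrt m$ if $\kappa=1$. The following inequality is proved in the Appendix. Its use of test functions follows the variational method of \citet{DV75}.

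\begin{proposition}\label{key}
Assume Conditions \ref{A} and \ref{C}, and let $N_n/n\to v$ in probability. If $\kappa=0$, assume also Condition \ref{D}. If $\kappa=1$, assume that $\Theta$ lies outside a null set determined by the design and $\rho$. Then for every $f\in\mathscr G$,
\begin{equation}\label{key1}
L_n\ge\sum_{m\le n}\frac1{s_m}\Big\{\frac\kappa2w_m'\Omega^{-1}w_m+\mathcal Lf(z_m)\Big\}+o_P(1)(S_n+L_n).
\end{equation}
If $\kappa=1$, then also
\begin{equation}\label{key2}
\frac1{\log n}\sum_{m\le n}\frac1m\ep[\nabla f(z_m)w_m']\to0 .
\end{equation}
\end{proposition}

{\bf Proof of Theorems \ref{T2} and \ref{T3}.} By Burkholder's inequality $w_m$ is bounded in $L^4$, and $w_m\dto N(0,\Sigma)$ by Lemma \ref{basic}. Let $S_nY_n$ be the sum in \eqref{key1}. Then $Y_n$ is bounded in $L^2$. By \eqref{key1}, $(Y_n-L_n/S_n)^+\to0$ in probability, and hence in $L^1$.

The averaged laws $\mu_n=S_n^{-1}\sum_{m\le n}s_m^{-1}\mathrm{Law}(z_m,w_m)$ are tight. For $\kappa=1$ this is because $z_m+w_m=\sqrt m(N_m/m-v)$. Choose a subsequence along which $D_n/S_n$ tends to its lower limit and $\mu_n$ converges, say to the law of $(z,w)$. Then
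\begin{equation}\label{lim}
\liminf D_n/S_n\ge\kappa\tau/2+\ep\mathcal Lf(z)\qquad(f\in\mathscr G).
\end{equation}

If $\kappa=0$, then $\ep zz'=\Psi$. If $\kappa=1$, then $z+w$ and $w$ have second-moment matrices $\Lambda$ and $\Sigma$. By \eqref{key2} and uniform integrability, $\ep[\nabla f_{I,R}(z)w']=0$. Uniformly in $R$ we have $|\nabla f_{B,R}(x)|\le C|x|$ and $|\nabla^2f_{B,R}|\le C$. Letting $R\to\infty$ gives $\ep zw'=0$. Therefore $\Psi:=\ep zz'=\Lambda-\Sigma\ge0$.

In both cases, dominated convergence gives
$$\lim_{R\to\infty}\ep\mathcal Lf_{B,R}(z)=\tfrac12\{\tr[B(\Gamma-\kappa\Psi)]-\tr(B\Omega B\Psi)\}.$$
Taking the supremum over $B$ in \eqref{lim} proves the two lower bounds.

Finally let $\kappa=1$ and $\Lambda=\Sigma$. The argument above shows that $z=0$ for every limit point of $\mu_n$. Hence $S_n^{-1}\sum_{m\le n}m^{-1}\mathcal Lf_{B,1}(z_m)\to\tr(B\Gamma)/2$ in $L^1$. Since $\tr(B\Gamma)$ can be made arbitrarily large, \eqref{key1} gives $L_n/\log n\to\infty$ in probability. $\Box$

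\medskip
{\bf Proof of Corollary \ref{bounded}.} If $\liminf D_n/n=0$, choose $n_1<n_2<\cdots$ with $D_{n_j}\le n_j/j$ and $n_{j+1}-n_j\to\infty$. Let $s_m=1$ for $m\le n_1$, let $s_{n_j}=j$, and interpolate linearly. This is a scale with $\kappa=0$, and $S_{n_j}\ge n_j/j\ge D_{n_j}$. But $Z_n/\sqrt{s_n}\to0$ in probability, so Theorem \ref{T3} gives $D_n/S_n\to\infty$, a contradiction. The second assertion follows from \eqref{ent}. $\Box$

\medskip
{\bf Proof of Corollary \ref{edbcd}.} Both designs are strongly consistent \citep[Theorem 6.1]{Zhang26}. For $x,y$ near $v$ we claim that $|g(x,y)-y|\ge c|x-y|^a$, with $a=1/2$ for EDBCD and $a=1-\alpha$ for EDBCD2. The second case is immediate. In the first, choose $j,k$ with $y_j-x_j\ge c|x-y|$ and $y_k\le x_k$. Then $(g_j/y_j)/(g_k/y_k)\ge1+c'|x-y|^{1/2}$, which proves the claim.

Take $s_m=m^{2a/(1+a)}$. Almost surely, for large $m$, we have $|p_m-\hr_m|^2\ge c^2|z_m|^{2a}/s_m$. By Pinsker's inequality and Lemma \ref{basic}(iii),
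$$\sum_{m\le n}|z_m|^{2a}/s_m\le CL_n+O(\log n)\quad a.s.$$
Choose $f\in\mathscr G$ with $\mathcal Lf(0)>1$. There is $C'$ such that $\mathcal Lf(x)+C'|x|^{2a}\ge1$ for all $x$. Adding $C'$ times the last display to \eqref{key1} gives
$$(1+CC')L_n\ge S_n+o_P(1)(S_n+L_n).$$
Since $S_n$ has exact order $n^{(1-a)/(1+a)}$, the result follows. $\Box$

\section{Designs attaining the bounds}\label{sec5}

\begin{theorem}\label{T4}
Assume Conditions \ref{C} and \ref{D}. Take any scale and any continuous positive definite function $\Psi(\cdot)$ on $\mathcal O$. At each parameter value let $B$ solve \eqref{lyap}, and use Procedure \ref{P} with gain $A=\Omega B$. Then for every $\Theta\in\mathcal O$ we have $p_n\to v$ a.s. and
$$\frac{Z_n}{\sqrt{s_n}}\dto N(0,\Psi),\qquad \sqrt n\Big(\frac{N_n}n-v\Big)\dto N(0,\Sigma+\kappa\Psi),$$
with convergence of second moments. Moreover
$$s_n\,\ep\,\KL(p_n\|v)\to\Cc_\kappa(\Psi)\qquad\text{and}\qquad D_n/S_n\to\Cc_\kappa(\Psi).$$
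\end{theorem}

Thus the bounds of Theorems \ref{T2} and \ref{T3} are attained whenever they are finite.

\begin{corollary}\label{price}
Assume Conditions \ref{C} and \ref{D}, and let $\ell_n>0$ be nondecreasing. There is a design that is efficient and has $D_n=O(\ell_n\log n)$ at every $\Theta$ if and only if $\ell_n\to\infty$. In that case one can achieve $D_n=o(\ell_n\log n)$ and $SB_n-\max_kv_k=o(\sqrt{\ell_n\log n/n})$.
\end{corollary}

{\bf Proof.} Necessity follows from Theorem \ref{T2}. For sufficiency, use the scale \eqref{slow} and $\Psi=\Gamma/2$, so that $A\equiv I$. Theorem \ref{T4} gives $D_n\sim\frac14(K-1+\tau)S_n$, and $S_n\le g_n(1+\log n)$. The bound on $SB_n$ follows from \eqref{ent}. $\Box$

\medskip
The bounds have a simple scalar form. Put $\psi=\sum_k\Psi_{kk}/v_k$. Restricting \eqref{Cdef} to multiples of $\Omega^{-1}$ gives
\begin{equation}\label{scalar}
\Cc_\kappa(\Psi)\ge\frac{\kappa\tau}2+\frac{(K-1+\tau-\kappa\psi)^2}{8\psi}.
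\end{equation}
By \eqref{lyap}, equality holds when $\Psi$ is a positive multiple of $\Gamma$.

\begin{example}\rm
Let $K=2$, $\sigma^2=\Sigma_{11}$ and $\lambda^2=\Lambda_{11}>\sigma^2$. The least possible limit of $D_n/\log n$ is
$$\frac{\sigma^2}{2v_1v_2}+\frac{(v_1v_2+2\sigma^2-\lambda^2)^2}{8v_1v_2(\lambda^2-\sigma^2)}.$$
\end{example}

\begin{example}\rm
The DBCD with parameter $\gamma\ge0$ has $\Lambda=\Sigma+\Gamma/(1+2\gamma)$. This covariance costs exactly
$$\Big\{\frac\tau2+\frac{\gamma^2(K-1+\tau)}{2(1+2\gamma)}\Big\}\log n$$
to leading order. The optimal gain is $A=\gamma I$, for which Procedure \ref{P} is a linearized DBCD. By \eqref{scalar}, no covariance with the same value of $\sum_k\Lambda_{kk}/v_k$ is cheaper.
\end{example}

\begin{example}\rm
Let $s_n=n^b$ with $0<b<1$. Among designs covered by Theorem \ref{T3} with a given $\psi>0$, the least possible loss is asymptotic to
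$$\frac{(K-1+\tau)^2}{8(1-b)\psi}\,n^{1-b}.$$
When $\rho$ is constant, $\tau=0$ and $Z_n=N_n-nv$. The formula then gives the exact trade-off between imbalance and entropy in restricted randomization.
\end{example}

\section{Concluding remarks}

Efficiency costs an unbounded multiple of $\log n$ in randomness, and the multiple may grow as slowly as one wishes. Theorems \ref{T2}, \ref{T3} and \ref{T4} give the exact cost at every scale between bounded tracking error and errors of order $\sqrt n$.

Some questions remain. For bounded tracking error we prove that the loss is linear, but we do not find the best constant. The lower bounds are proved for exponential families, and Lemma \ref{orth} is the step that depends on that form of the likelihood. We have not treated designs that depend on a known final sample size. Finally, the results are asymptotic, and they do not identify the best scale for a given small trial.

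\appendix
\section{Proofs of the asymptotic properties}

Write $e_m=\hr_m-v$, $u_m=p_m-\hr_m$, $\tT_m=\hT_m-\Theta$ and $Q_m=(Q_{m,1},\ldots,Q_{m,K})$. Constants may depend on $\Theta$.

The trial may be realized so that the $i$th patient on treatment $k$ receives the $i$th term of an i.i.d.\ sequence. The usual limit theorems therefore apply to $Q_{m,k}$ as a sum of $N_{m,k}$ terms. We use the martingale central limit theorem and Burkholder's inequality \citep{HH80}, and Hardy's inequality $\sum_m(m^{-1}\sum_{j\le m}|a_j|)^2\le4\sum_ma_m^2$. We also use the following fact \citep[Lemma 2]{LW82}. If $\epsilon_m$ are martingale differences with bounded conditional variances and $a_m$ is adapted, then
\begin{equation}\label{lw}
\sum_{m<n}a_m\epsilon_{m+1}=o\Big(\sum_{m<n}a_m^2\Big)+O(1)\quad a.s.
\end{equation}

Given $\F_m$, the increments $\Delta M_{m+1}=M_{m+1}-M_m$ and $\Delta W_{m+1}=W_{m+1}-W_m$ are uncorrelated, with
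\begin{equation}\label{cov}
\mathrm{Cov}(\Delta M_{m+1}|\F_m)=\Omega+O(|p_m-v|),\qquad \mathrm{Cov}(\Delta W_{m+1}|\F_m)=\Sigma+O(|p_m-v|).
\end{equation}
From the definition of $Z_m$,
\begin{equation}\label{rec}
Z_{m+1}-Z_m=u_m+\Delta M_{m+1}-(m+1)(e_{m+1}-e_m).
\end{equation}

\begin{lemma}\label{basic}
Under Conditions \ref{A} and \ref{B}, the following hold for any design.
\begin{description}
\item[\rm (i)] $\sum_{m\le n}(|M_m|^2+|Q_m|^2)/m^2=O(\log n)$ a.s.
\item[\rm (ii)] If $N_n/n\to v$ in probability, then $n^{-1/2}Q_{[nt]}$ and $n^{-1/2}W_{[nt]}$ converge weakly to Brownian motions with covariances $\operatorname{diag}(v_kV_k)$ and $\Sigma$.
\item[\rm (iii)] If $N_n/n\to v$ a.s., then a.s.\ both $m(\htt_{m,k}-\theta_k)-Q_{m,k}/v_k$ and $me_m-W_m$ are $o(\sqrt m+|Q_m|)$, and $\sum_{m\le n}|e_m|^2=O(\log n)$.
\end{description}
\end{lemma}

{\bf Proof.} Let $Y_m$ be a coordinate of $M_m$ or $Q_m$. By the strong law, $\sum_{m\le n}(\Delta Y_m)^2=O(n)$ a.s. Summing the increments of $Y_m^2/m$ gives
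$$T_n:=\sum_{m<n}\frac{Y_m^2}{m(m+1)}\le Y_1^2+\sum_{m<n}\frac{(\Delta Y_{m+1})^2+2Y_m\Delta Y_{m+1}}{m+1}=O(\log n)+o(T_n),$$
by partial summation and \eqref{lw}. This proves (i).

The predictable covariance of $Q_n$ is $\operatorname{diag}((N_{n,k}-M_{n,k})V_k)$, and the Lindeberg condition follows from the finiteness of second moments. This proves (ii). Part (iii) follows from Conditions \ref{A} and \ref{B} and from (i). $\Box$

\medskip
In the rest of the Appendix, except in the proof of Theorem \ref{T1}, Condition \ref{C} is in force. Then $\|Q_m\|_r=O(\sqrt m)$ for all $r$ and all designs. For small $\eta>0$ and $q\in\mathbb N$ put
$$\delta_m=|N_m/m-v|+|Q_m|/m,\qquad G_m=\{\delta_m\le\eta\},\qquad E_m=\{\min_kN_{m,k}\ge m/q\}.$$
We take $q$ so large that $G_m\subset E_m$. We have $\htt_{m,k}-\theta_k=(Q_{m,k}+\theta_{0,k}-\theta_k)/(N_{m,k}+1)$. Also $|e_m|\le C|\tT_m|$, because $\rho$ is bounded and differentiable at $\Theta$. Hence
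\begin{equation}\label{est}
\|\tT_m1_{E_m}\|_r+\|e_m1_{E_m}\|_r=O(m^{-1/2})\quad\text{for all }r,
\end{equation}
and $|\tT_m|\le C(\delta_m+1/m)$ on $G_m$. Statements about $G_m$ are meant for small $\eta$ and $m\ge m_0$. In particular $\hr_m$ is bounded away from zero on $G_m$.

\begin{lemma}\label{inc}
Under Conditions \ref{C} and \ref{D}, for any design, $Z_{m+1}-Z_m=u_m+b_m+\epsilon_{m+1}$, where $b_m$ is $\F_m$-measurable, $\ep[\epsilon_{m+1}|\F_m]=0$ and $|b_m|+|\epsilon_{m+1}|\le Cm$. On $G_m$, for every $r\ge1$,
\begin{align*}
&|b_m-e_m|\le C\{(\delta_m+|p_m-v|)|\tT_m|+1/m\},\\
&\ep\big[|\epsilon_{m+1}-\Delta M_{m+1}+\Delta W_{m+1}|^r\,\big|\,\F_m\big]\le C_r(\delta_m+1/m)^r.
\end{align*}
\end{lemma}

{\bf Proof.} In \eqref{rec} take $b_m=-(m+1)\ep[e_{m+1}-e_m|\F_m]$. We have
\begin{equation}\label{upd}
\htt_{m+1,k}-\htt_{m,k}=X_{m+1,k}(\xi_{m+1,k}-\htt_{m,k})/(N_{m,k}+2).
\end{equation}
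Since $\rho$ is bounded, the remainder in its first-order expansion about a point $x$ near $\Theta$ is at most $C|y-x|^2$ for {\em all} $y\in\mathcal O$. Thus, on $G_m$,
$$(m+1)(e_{m+1}-e_m)=\sum_kX_{m+1,k}\Big(\frac{J_k}{v_k}+R_{m,k}\Big)(\xi_{m+1,k}-\htt_{m,k})+O\Big(\frac{1+\sum_k|\xi_{m+1,k}|^2}m\Big),$$
where $R_{m,k}$ is $\F_m$-measurable and $O(\delta_m+1/m)$. Take conditional expectations and use $e_m=\sum_kJ_k(\htt_{m,k}-\theta_k)+O(|\tT_m|^2)$. Both bounds follow. $\Box$

\medskip
The next lemma says that no observable quantity remains correlated with the estimation error. It is the source of the null set in Theorem \ref{T2}. The integration by parts in its proof is the one used by \citet{DY79} for conjugate priors.

\begin{lemma}\label{orth}
Assume Condition \ref{C}, and fix a design and $q\in\mathbb N$. Let $a_m$ be a real function of the first $m$ observations that does not depend on $\Theta$ and vanishes outside $E_m$. Then for Lebesgue almost every $\Theta$,
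$$\sum_{m\le n}a_m\tT_m=o\Big(\log n+\sum_{m\le n}a_m^2\Big)\quad a.s.$$
\end{lemma}

{\bf Proof.} Give the natural parameter $\beta$ a $C^1$ prior density $\pi$ with compact support in the parameter space. Let $\mathbb P$ be the joint law of the parameter and the data. It suffices to prove the assertion $\mathbb P$-a.s. Indeed, we may then apply Fubini's theorem to countably many priors whose positivity sets cover the parameter space, and the map $\beta\mapsto\Theta$ is a diffeomorphism.

Put $T_{m,k}=\sum_{j\le m}X_{j,k}\xi_{j,k}$ and $\bar\theta_{m,k}=\mathbb E[\theta_k|\F_m]$. The posterior density is proportional to $\pi(\beta)\exp\sum_k\{\beta_k'T_{m,k}-N_{m,k}\phi_k(\beta_k)\}$. Its gradient integrates to zero, so
$$T_{m,k}-N_{m,k}\bar\theta_{m,k}=-\mathbb E[\nabla_{\beta_k}\pi/\pi\,|\,\F_m].$$
The right side is a uniformly integrable martingale, and $\bar\theta_{m,k}$ is bounded. Fix $k$ and omit it from the notation. We obtain
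\begin{equation}\label{post}
\htt_m-\bar\theta_m=O(1/(N_m+1))\quad\mathbb P\text{-a.s.}
\end{equation}

If $N_m$ stays bounded, then $a_m=0$ eventually and there is nothing to prove. So suppose $N_m\to\infty$. Put $\bar a_m=\sum_{j\le m}a_j$, $c_m=\bar a_mX_{m+1}/(N_m+2)$ and $R_n=\sum_{m\le n}a_m^2$. If $j\le m$ and $a_j\ne0$, then $j\le qN_m$. Also, each value of $N_m$ occurs at most once with $X_{m+1}=1$. The Cauchy--Schwarz and Hardy inequalities therefore give
$$\bar a_n^2\le qN_nR_n,\qquad \sum_{m<n}c_m^2\le\sum_{i\ge1}\frac1{i^2}\Big(\sum_{j\le qi\wedge n}|a_j|\Big)^2\le4q^2R_n .$$
By \eqref{upd} and summation by parts,
$$\sum_{m\le n}a_m(\htt_m-\theta)=\bar a_n(\htt_n-\theta)-\sum_{m<n}c_m(\xi_{m+1}-\bar\theta_m)-\sum_{m<n}c_m(\bar\theta_m-\htt_m).$$
The first term is $O(\sqrt{R_n\log\log n})$ by the law of the iterated logarithm. The third is $O(\sqrt{R_n})$, since $\sum_mX_{m+1}|\bar\theta_m-\htt_m|^2<\infty$ by \eqref{post}.

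For the second term, note that $X_{m+1}$ is independent of $\beta$ given $\F_m$. So under $\mathbb P$ the variables $X_{m+1}(\xi_{m+1}-\bar\theta_m)$ have mean zero and bounded variance given $\F_m\vee\sigma(X_{m+1})$. By \eqref{lw}, this term is $o(R_n)+O(1)$. All three terms are $o(\log n+R_n)$. $\Box$

\medskip
The last lemma is a standard central limit theorem for stochastic approximation. We include the short proof.

\begin{lemma}\label{sa}
Let $y_m$ be square integrable and satisfy
$$y_{m+1}=y_m-s_m^{-1}(Fy_m+r_m)+s_m^{-1/2}\zeta_{m+1},$$
where $\|r_m\|_2\to0$ and the eigenvalues of $F$ have positive real parts. Let $\zeta_m$ be martingale differences, bounded in $L^4$, whose conditional covariances tend to a constant $\Xi$ in $L^1$. Then $y_n\dto N(0,P)$, where $FP+PF'=\Xi$.
\end{lemma}

{\bf Proof.} Put $\Phi_{n,m}=\prod_{m<j<n}(I-F/s_j)$, so that $|\Phi_{n,m}|\le Ce^{-c(S_n-S_m)}$. Then
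$$y_n=\Phi_{n,0}y_1+\sum_{m<n}\Phi_{n,m}(s_m^{-1/2}\zeta_{m+1}-s_m^{-1}r_m).$$
For each $i\ge1$ the weights $|\Phi_{n,m}|^i/s_m$ have bounded sums, and each weight tends to zero as $n\to\infty$. By Toeplitz's lemma, the terms in $r_m$ vanish in $L^2$ and Lyapunov's condition holds. For the same reason, the conditional covariance of the martingale sum is $\sum_ms_m^{-1}\Phi_{n,m}\Xi\Phi_{n,m}'+o_P(1)$. This tends to $P$, because telescoping gives
$$P-\Phi_{n,0}P\Phi_{n,0}'=\sum_{m<n}s_m^{-1}\Phi_{n,m}\{\Xi+O(1/s_m)\}\Phi_{n,m}'.$$
The martingale central limit theorem applies. $\Box$

\bigskip
{\bf Proof of Theorem \ref{T1}.} (i) Since $p_{m,k}\ge1/(2K\sqrt m)$, the conditional Borel--Cantelli lemma gives $N_{m,k}\to\infty$ a.s. Hence $\hT_m\to\Theta$ and $\hr_m\to v$. So Step 1 is used only finitely often, and $u_m\to0$. Thus $p_m\to v$, and $N_n/n\to v$ because $M_n/n\to0$. This argument applies to every scale and gain.

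(ii) Put $a_m=\chi_m/s_m\in[0,1]$ in Step 2 and $a_m=0$ in Step 1. Define $U_m$ by $U_1=Z_1$ and
$$Z_{m+1}=(1-a_m)Z_m+U_{m+1}-U_m.$$
By \eqref{rec},
\begin{equation}\label{U}
U_n=M_n+\sum_{m<n}e_m-ne_n+O(1)\quad a.s.
\end{equation}
By Lemma \ref{basic}, $\max_{m\le n}|me_m-W_m|=o_P(\sqrt n)$. Also $|e_m|\le C^*(|Q_m|/m+m^{-1/2})$ with an a.s.\ finite random $C^*$. For large $n$, the sum of $|Q_m|/m$ over any $\lceil\delta n\rceil$ consecutive indices up to $n$ is at most
$$\sum_{m\le\sqrt\delta n}|Q_m|/m+2\sqrt\delta\max_{m\le n}|Q_m|,$$
which has mean $O(\delta^{1/4}\sqrt n)$. Both $M$ and $W$ satisfy the functional central limit theorem. Hence $\max_{m\le n}|U_m|=O_P(\sqrt n)$. Moreover
$$\omega_n(\delta)=\max\{|U_j-U_l|:\ j,l\le n,\ |j-l|\le\lceil\delta n\rceil\}$$
satisfies $\lim_{\delta\to0}\limsup_n\pr(\omega_n(\delta)>\epsilon\sqrt n)=0$ for each $\epsilon>0$.

For $j\ge l$, the vector $Y_j=Z_j-(U_j-U_l)$ satisfies $Y_{j+1}=(1-a_j)Y_j-a_j(U_j-U_l)$. Therefore
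\begin{equation}\label{contr}
|Z_m|\le|Z_l|\prod_{j=l}^{m-1}(1-a_j)+2\max_{l\le j\le m}|U_j-U_l|.
\end{equation}
Taking $l=1$ gives $Z_n^*:=\max_{m\le n}|Z_m|=O_P(\sqrt n)$. Apart from an a.s.\ finite set of indices, every $j\le n$ has
$$a_j\ge\underline a_n:=\min\{1/s_n,\ cs_n^{-1/4}/Z_n^*\}.$$
Since $s_n=o(n)$, we have $n\underline a_n\to\infty$ in probability. Taking $l=\max(1,m-\lceil\delta n\rceil)$ in \eqref{contr} gives
$$Z_n^*\le|Z_1|+o_P(1)Z_n^*+2\omega_n(\delta).$$
Thus $Z_n^*=o_P(\sqrt n)$. Since $N_m-mv=Z_m+me_m$, the limit theorems follow from Lemma \ref{basic}.

(iii) Put $Y_m=Z_m-U_m$, so that $Y_1=0$. By convexity, $|Y_{m+1}|^2\le(1-a_m)|Y_m|^2+a_m|U_m|^2$. Dividing by $m$ and summing gives $\sum_{m\le n}a_m|Y_m|^2/m\le\sum_{m\le n}a_m|U_m|^2/m$. Since $a_m\le\gamma_n/m$ for $m\le n$,
$$\sum_{m\le n}a_m^2|Z_m|^2\le\gamma_n\sum_{m\le n}\frac{a_m|Z_m|^2}m\le4\gamma_n^2\sum_{m\le n}\frac{|U_m|^2}{m^2}.$$
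The last sum is $O(\log n)$ a.s.\ by \eqref{U}, Hardy's inequality and Lemma \ref{basic}. Finally, $\KL(p_m\|v)\le C(|u_m|^2+|e_m|^2)$, and $u_m=-a_mZ_m$ for large $m$. $\Box$

\bigskip
{\bf Proof of Proposition \ref{key}.} Sums run over $m_0\le m<n$; the omitted terms of \eqref{key1} are $O_P(1)$. We use three terms.
\begin{itemize}
\item A sum is {\em negligible} if it is $o_P(1)(S_n+L_n)$.
\item A sequence $x_m$ is {\em moderate} if $\sum|x_m|^2=O_P(1)(S_n+L_n)$.
\item A sequence $x_m$ is {\em small} if $\|x_m\|_2=o(s_m^{-1/2})$.
\end{itemize}
By the Cauchy--Schwarz inequality, the sum of products of a moderate and a small sequence is negligible. It is $o_P(S_n)$ if the moderate sequence is $O(s_m^{-1/2})$. By Pinsker's inequality and \eqref{est}, $p_m-v$ and $u_m1_{E_m}$ are moderate.

Let $\varphi_m=h(\delta_m/\eta)$, which vanishes outside $G_m$. Since $\delta_m\to0$ in probability, $\pr(\varphi_m=1)\to1$. Since $\|\delta_{m+1}-\delta_m\|_2=O(1/m)$, the Cauchy--Schwarz inequality gives
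\begin{equation}\label{cut}
\ep|\varphi_{m+1}-\varphi_m|\le C\|\delta_{m+1}-\delta_m\|_2\,\pr(\varphi_m\wedge\varphi_{m+1}<1)^{1/2}=o(1/m).
\end{equation}
Also $\sqrt m\,e_m-w_m\to0$ in probability. By \eqref{est}, $\|\varphi_m\sqrt m\,e_m-w_m\|_2\to0$.

{\em Step 1: orthogonality.} We claim that
\begin{equation}\label{o1}
\sum\varphi_ms_m^{-1/2}\nabla f(z_m)e_m'=o_P(S_n),\qquad \sum\varphi_mu_me_m'\ \text{ is negligible}.
\end{equation}
If $\kappa=0$, this holds because $\varphi_me_m$ is small by \eqref{est}.

If $\kappa=1$, apply Lemma \ref{orth} to the coordinates of $m^{-1/2}\nabla f(Z_m/\sqrt m)1_{E_m}$ and of $u_m1_{E_m}$, for all $f\in\mathscr G$ and $q\in\mathbb N$. These countably many sequences do not depend on $\Theta$, and they determine the null set. We then obtain \eqref{o1}, because
$$1_{E_m}\sum_kJ_k(\htt_{m,k}-\theta_k)-\varphi_me_m\quad\text{and}\quad\varphi_m|e_m|\,|\nabla f(z_m)-\nabla f(Z_m/\sqrt m)|$$
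are small. Indeed, each is $O(m^{-1/2})$ in $L^4$ and $o_P(m^{-1/2})$; here $z_m-Z_m/\sqrt m=\sqrt m\,e_m-w_m$.

For $\kappa=1$ it follows that $S_n^{-1}\sum m^{-1}\nabla f(z_m)w_m'\to0$ in probability. This average is bounded in $L^2$, which proves \eqref{key2}.

{\em Step 2: the feedback needed to maintain the law of $z_m$.} Put $\Delta_m=\sqrt{s_{m+1}}z_{m+1}-\sqrt{s_m}z_m$. If $\kappa=1$, then $\Delta_m=p_m-v+\Delta M_{m+1}-\Delta W_{m+1}$. If $\kappa=0$, then $\Delta_m$ is described by Lemma \ref{inc}. In both cases, on $G_m$ the conditional moments of $\Delta_m$ are bounded, and by \eqref{cov},
$$\ep[\Delta_m|\F_m]=u_m+e_m+r_m,\qquad \ep[\Delta_m\Delta_m'|\F_m]=\Gamma+O(\delta_m+1/m+|p_m-v|).$$
Here $r_m=0$ if $\kappa=1$, and $|r_m|\le C(|\tT_m|+1/m)$ if $\kappa=0$. So $\varphi_mr_m$ is small.

We have $\sqrt{s_m/s_{m+1}}=1-(\kappa/2+o(1))/s_m$, and $f$ is smooth with compact support. Taylor's formula gives
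$$f(z_{m+1})-f(z_m)=\frac{\Delta_m'\nabla f(z_m)}{\sqrt{s_m}}+\frac{\Delta_m'\nabla^2f(z_m)\Delta_m-\kappa z_m'\nabla f(z_m)}{2s_m}+o(s_m^{-1})(1+|\Delta_m|^3),$$
where the $o(\cdot)$ term has a nonrandom bound.

Multiply by $\varphi_m$ and sum. The left side is $o_P(\log n)$, by summation by parts and \eqref{cut}. On the right, replacing $\Delta_m$ and $\Delta_m\Delta_m'$ by their conditional means changes the sum by a martingale with variance $O(S_n)$. The contribution of $e_m$ is negligible by \eqref{o1}. The remaining errors are negligible because $\varphi_mr_m$, $\varphi_m\delta_ms_m^{-1/2}$ and $s_m^{-1}$ are small. Put $\lambda_m=-s_m^{-1/2}\nabla f(z_m)$. We have shown that, up to a negligible sum,
\begin{equation}\label{ito}
\sum\varphi_m\lambda_m'u_m=\sum\frac{\varphi_m}{2s_m}\big\{\tr(\Gamma\nabla^2f(z_m))-\kappa z_m'\nabla f(z_m)\big\}.
\end{equation}

{\em Step 3: the cost of the feedback.} We have $L_n\ge\sum\varphi_m\KL(p_m\|v)$, and
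$$\KL(p_m\|v)=\KL(p_m\|\hr_m)+\KL(\hr_m\|v)+\sum_ku_{m,k}\log(\hr_{m,k}/v_k).$$
On $G_m$, $\log(\hr_{m,k}/v_k)=e_{m,k}/v_k+O(|e_m|^2)$, and $\varphi_m|e_m|^2$ is small. So the last term contributes a negligible sum, by \eqref{o1}.

The middle term is nonnegative. When $\kappa=1$, \eqref{est} also gives $m\varphi_m\KL(\hr_m\|v)-\frac12w_m'\Omega^{-1}w_m\to0$ in $L^1$.

For the first term, Gibbs' variational inequality gives
$$\KL(p_m\|\hr_m)\ge\lambda_m'p_m-\log\sum_k\hr_{m,k}e^{\lambda_{m,k}}=\lambda_m'u_m-\tfrac12\lambda_m'\Omega\lambda_m+O\big(s_m^{-1}(|e_m|+s_m^{-1/2})\big).$$
By \eqref{ito}, $\sum\varphi_m\KL(p_m\|\hr_m)\ge\sum\varphi_ms_m^{-1}\mathcal Lf(z_m)$ up to a negligible sum. Since $\mathcal Lf$ is bounded and $\ep(1-\varphi_m)\to0$, the factor $\varphi_m$ can be removed. This proves \eqref{key1}. $\Box$

\bigskip
{\bf Proof of Theorem \ref{T4}.} The solution of \eqref{lyap} is continuous in the parameter, so the gain is continuous. It satisfies
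\begin{equation}\label{lyapA}
A\Psi+\Psi A'+\kappa\Psi=\Gamma>0 .
\end{equation}
By Lyapunov's theorem, the eigenvalues of $A+\kappa I/2$ have positive real parts. The convergence $p_n\to v$ a.s.\ was shown in the proof of Theorem \ref{T1}(i).

{\em Step 1: $G_m^c$ is rare.} The count $N_{m,k}$ stochastically dominates a binomial variable with parameters $m$ and $1/(2K\sqrt m)$. Hence $\pr(N_{m,k}<\sqrt m/(4K))\le e^{-c\sqrt m}$. Apply Chernoff's bound to the sample means of all sizes at least $\sqrt m/(4K)$. For each $\epsilon>0$ this gives $\pr(|\tT_m|>\epsilon)\le Ce^{-c\sqrt m}$.

The same type of bound holds for $|p_m-v|$, because $|u_m|\le s_m^{-1/4}$ in Step 2 of the procedure. Now use $N_m-mv=M_m+\sum_{j<m}(p_j-v)$, a union bound over $\epsilon m\le j<m$, and the moment bounds for $M_m$ and $Q_m$. We obtain $\pr(G_m^c)=O(m^{-r})$ for all $r$. By \eqref{est} and Lemma \ref{inc}, for all $r$,
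\begin{equation}\label{mom}
\|e_m\|_r+\|b_m\|_r=O(m^{-1/2}),\qquad\|\epsilon_m\|_r=O(1),\qquad\|\epsilon_m-\Delta M_m+\Delta W_m\|_r\to0.
\end{equation}

{\em Step 2: $\|Z_m\|_4=O(\sqrt{s_m})$.} In this step $\mathcal T$ carries the inner product $\langle x,y\rangle=x'\Psi^{-1}y$ and its norm. By \eqref{lyapA} and continuity, there is $c\in(0,1/4)$ such that, on $G_m$, Step 2 of the procedure is used and
\begin{equation}\label{diss}
\langle x,A_mx\rangle\ge(2c-\kappa/2)|x|^2\qquad(x\in\mathcal T).
\end{equation}

Suppose $\kappa=1$. For large $m$, \eqref{diss} gives $|Z_m+u_m1_{G_m}|^2\le(1+(1-3c)/m)|Z_m|^2$. If $\ep[\epsilon|Y]=0$, expanding the fourth power shows that $\|Y+\epsilon\|_4^2\le\|Y\|_4^2+4\|\epsilon\|_4^2$. So $t_m=\|Z_m\|_4$ satisfies
$$t_{m+1}^2\le\Big\{\Big(1+\frac{1-3c}m\Big)^{1/2}t_m+\frac C{\sqrt m}\Big\}^2+C\le\Big(1+\frac{1-2c}m\Big)t_m^2+C'.$$
Hence $t_m^2=O(m)$.

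Suppose $\kappa=0$. We use a last-exit argument for sequences with negative drift, as in \citet{PR99}. Put $\Delta_m=Z_{m+1}-Z_m$. For $Z_m\ne0$,
$$|Z_{m+1}|\le|Z_m|+\frac{\langle Z_m,\Delta_m\rangle}{|Z_m|}+\frac{|\Delta_m|^2}{2|Z_m|}.$$
On $G_m$ we have $\ep[|\Delta_m|^2|\F_m]\le C_1$. If in addition $|Z_m|\ge\sqrt{s_m}$, then \eqref{diss} and the definition of $\chi_m$ give $\langle Z_m,u_m\rangle/|Z_m|\le-c_1/\sqrt{s_m}$. Put $R=\max(1,C_1/c_1)$. Whenever $|Z_m|>R\sqrt{s_m}$, we obtain
$$|Z_{m+1}|\le|Z_m|-\frac{c_1}{2\sqrt{s_m}}+\zeta_{m+1}+r_m,$$
where $r_m=|b_m|+Cm1_{G_m^c}$ and
$$\zeta_{m+1}=1_{G_m\cap\{|Z_m|>R\sqrt{s_m}\}}\frac{2\langle Z_m,\epsilon_{m+1}\rangle+|\Delta_m|^2-\ep[|\Delta_m|^2|\F_m]}{2|Z_m|}.$$
The $\zeta_m$ are martingale differences bounded in $L^{12}$, and $\|r_m\|_{12}=O(m^{-1/2})$.

Fix $n$. With all indices restricted to be at least $m_0$, put
$$Y(i)=\max_{n-i\le j<n}\Big\{|\Delta_j|+\Big|\sum_{j<m<n}\zeta_{m+1}\Big|\Big\}+\sum_{n-i\le m<n}r_m .$$
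This is nondecreasing in $i$, and $\|Y(i)\|_{12}\le C\sqrt i$ by Burkholder's inequality. Let $l$ be the last time in $[m_0,n]$ at which $|Z_l|\le R\sqrt{s_l}$, or $l=m_0$ if there is none. If $i=n-l\ge1$, then, since $s_m$ is nondecreasing,
$$|Z_n|\le C\sqrt{s_n}+Y(i)-\frac{c_1(i-1)}{2\sqrt{s_n}}.$$
With $i_j=2^j\lceil s_n\rceil$, it follows in all cases that
$$|Z_n|\le C\sqrt{s_n}+Y(i_0)+\sup_{j\ge1}\big(Y(i_j)-c_12^{j-2}\sqrt{s_n}\big)^+.$$
For $Y\ge0$ and $t>0$ we have $\ep[(Y-t)^+]^4\le t^{-8}\ep Y^{12}$. So the $j$th term has fourth moment at most $C2^{-2j}s_n^2$. Summing over $j$ completes Step 2.

{\em Step 3: the limit laws.} In this step $z_m=Z_m/\sqrt{s_m}$ for both values of $\kappa$. Step 2 implies that $\chi_m\to1$ in probability. Also $A_m\to A$ a.s., and $A_m$ is bounded on $G_m$. By Steps 1 and 2 and Lemma \ref{inc}, the sequences
\begin{equation}\label{lin}
\sqrt{s_m}\,u_m+Az_m,\qquad\sqrt{s_m}\,e_m-\kappa w_m,\qquad\sqrt{s_m}\,b_m-\kappa w_m
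\end{equation}
are bounded in $L^4$ and tend to zero in probability. Hence they tend to zero in $L^2$.

If $\kappa=0$, Lemma \ref{sa} applies to $y_m=z_m$ with $F=A$ and $\Xi=\Gamma$, by \eqref{cov} and \eqref{mom}. By \eqref{lyapA}, $P=\Psi$. If $\kappa=1$, the lemma applies to $y_m=(z_m',w_m')'$ with
$$F=\begin{pmatrix}A+I/2&-I\\0&I/2\end{pmatrix},\qquad\Xi=\begin{pmatrix}\Gamma&-\Sigma\\-\Sigma&\Sigma\end{pmatrix}.$$
By \eqref{lyapA}, the solution of $FP+PF'=\Xi$ is $P=\operatorname{diag}(\Psi,\Sigma)$.

Since $N_n-nv=Z_n+ne_n$, and $w_n\dto N(0,\Sigma)$ in both cases, the two limit laws in the theorem follow. The $L^4$ bounds give convergence of second moments.

Finally, by \eqref{lin}, $x_m=\sqrt{s_m}(p_m-v)$ is bounded in $L^4$ and converges in distribution to $N(0,A\Psi A'+\kappa\Sigma)$. We have
$$s_m\KL(p_m\|v)=\tfrac12x_m'\Omega^{-1}x_m(1+o_P(1)),\qquad s_m\KL(p_m\|v)\le x_m'\Omega^{-1}x_m.$$
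By uniform integrability and \eqref{Cval},
$$s_m\ep\,\KL(p_m\|v)\to\tfrac12\tr(\Omega^{-1}A\Psi A')+\tfrac12\kappa\tau=\Cc_\kappa(\Psi).$$
Summing over $m$ gives $D_n/S_n\to\Cc_\kappa(\Psi)$. $\Box$

\end{document}
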